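\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\oC{\widehat{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\F{{\mathcal F}}
\newcommand\Om{\Omega}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\newcommand\sub{\subseteq}
\renewcommand\Im{\mathop{\mathrm{Im}}}
\renewcommand\Re{\mathop{\mathrm{Re}}}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\Area{Area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Uniformization by circle or square domains is not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that conformal maps onto circle domains, or onto square domains, cannot be chosen as a Borel function of the domain, even if only countably connected domains are to be uniformized. Hence, in contrast to uniformization by slit domains, Koebe's problem cannot be solved by minimizing a semicontinuous Borel functional, and no Borel side condition makes its solution unique. We also construct a computable domain that has no hyperarithmetic conformal map onto a circle domain. For finitely connected domains we find a strictly convex extremal problem that does solve the uniformization problem.
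\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $\Om$ is a proper subdomain of the Riemann sphere $\oC$ that contains $\infty$, and $\F(\Om)$ is the compact family of conformal maps $f\colon\Om\to f(\Om)\sub\oC$ that satisfy
\begin{equation}\label{norm}
f(z)=z+\frac{a_1}{z}+\frac{a_2}{z^2}+\dots
\end{equation}
near $\infty$. The continuous functional $\Re(a_1)$ has exactly one minimizer in $\F(\Om)$, and the image of this map is bounded by vertical slits and points \cite[Chapter 5]{Go}. So a single extremal problem shows that every domain can be uniformized by a slit domain, and it also selects a canonical map.

We call $\Om$ a \emph{circle domain} if its complementary components are round disks or points, and a \emph{square domain} if they are squares with sides parallel to the axes or points. Koebe conjectured in 1908 that every domain can be mapped conformally onto a circle domain. He and Schramm \cite{HS} proved this for countably connected domains by transfinite induction, and showed that the map in $\F(\Om)$ is then unique. A proof of the full conjecture appears in the recent preprint \cite{OA}. By \cite[Theorem 4.2]{S95} the existence problems for circle domains and for square domains are equivalent.

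One would like to have an extremal problem that does for these domains what $\Re(a_1)$ does for slit domains; see \cite[Section 2.2]{Nt}. Bonk \cite{Bo} pointed out that no simple one was known for circle domains, not even in finite connectivity. For finitely connected $\Om$ he showed that the map onto a square domain minimizes
\begin{equation}\label{bonk}
2\pi\Re(a_1)+\sum_j(V_j^2-A_j),
\end{equation}
where $V_j$ and $A_j$ are the heights and areas of the complementary components of $f(\Om)$. His proof takes the existence of this map as known. For an extension to rectangles see \cite{SV}.

We will show that in infinite connectivity there is no extremal problem of the desired kind, and that in finite connectivity there is a simple one.

We need some notation. Let $\mathcal D$ be the set of all domains $\Om$ as above, with the Hausdorff distance of the complements as metric. We identify a map \eqref{norm} with its coefficient sequence in $\C^\N$, where $\N=\{1,2,\dots\}$, and put
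$$\mathcal P=\{(\Om,f):\Om\in\mathcal D,\ f\in\F(\Om)\}\sub\mathcal D\times\C^\N.$$
Both $\mathcal D$ and $\mathcal P$ are Polish spaces. We say that $D\in\mathcal D$ is an \emph{$\ell^2$-domain} if the diameters of its complementary components are square summable. A comparison of areas shows that circle domains and square domains are $\ell^2$-domains.

The following is our main result.

\begin{theorem}\label{main}
There is no Borel map $\Psi\colon\mathcal D\to\C^\N$ such that for every countably connected $\Om$ the value $\Psi(\Om)$ is a map in $\F(\Om)$ onto an $\ell^2$-domain. In particular, there is no such map for circle domains or for square domains.
\end{theorem}

Borel maps are preserved by composition and by pointwise limits. So no approximation scheme whose steps depend on $\Om$ in a Borel way converges to the He--Schramm map for all countably connected domains. For extremal problems we obtain the following statement.

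\begin{corollary}\label{noext}
Let $\Phi\colon\mathcal P\to[-\infty,\infty]$ be a Borel function such that $\Phi(\Om,\cdot)$ is lower semicontinuous on $\F(\Om)$ for each $\Om$. Then for some countably connected $\Om$ there is a minimizer $f$ of $\Phi(\Om,\cdot)$ such that $f(\Om)$ is not an $\ell^2$-domain, and so is neither a circle domain nor a square domain.
\end{corollary}

Semicontinuity is what produces a minimizer by a normal family argument. Each of the two hypotheses is needed to exclude a tautological functional, namely the indicator of the condition ``$f(\Om)$ is not a circle domain'', or the distance from $f$ to a solution chosen in advance.

In general a domain has many normalized maps onto slit domains. Uniqueness is restored if one only admits those slit domains on which the identity minimizes $\Re(a_1)$. For circle domains and square domains no Borel condition can play this role.

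\begin{corollary}\label{nonormal}
Let $\mathcal N\sub\mathcal D$ be a Borel set of $\ell^2$-domains. Suppose that every countably connected $\Om$ has a map in $\F(\Om)$ onto a member of $\mathcal N$. Then some $D\in\mathcal N$ has uncountably many maps in $\F(D)$ onto members of $\mathcal N$.
\end{corollary}

The obstruction can also be seen in a single domain. We call $\Om$ \emph{computable} if an algorithm produces, for each $m$, a finite set of rational points within Hausdorff distance $2^{-m}$ of $\oC\setminus\Om$. An object is \emph{hyperarithmetic}, or $\Delta^1_1$, if it can be computed from the halting problem iterated along some computable ordinal.

\begin{theorem}\label{comp}
There is a computable domain $\Om$, whose complementary components are rectangles and points, such that no map in $\F(\Om)$ onto an $\ell^2$-domain has a hyperarithmetic coefficient sequence.
\end{theorem}

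We now turn to finite connectivity. Fix a compact convex set $P\sub\C$ of area $1$, for example a disk or a square. A \emph{$P$-domain} is a domain whose complementary components have the form $c+tP$ with $c\in\C$ and $t\ge0$.

Suppose that $\Om$ has the complementary components $b_1,\dots,b_n$. Let $\mathcal H(\Om)\supseteq\F(\Om)$ be the affine space of all holomorphic functions $f$ on $\Om\setminus\{\infty\}$, \emph{not necessarily injective}, that satisfy \eqref{norm} and for which $f(z)-z$ is bounded and has finite Dirichlet integral. For such $f$ let $R_j(f)$ be the least $t\ge 0$ such that a translate of $tP$ contains all cluster values of $f$ at $b_j$. Let $n_f(\zeta)$ be the number of preimages of $\zeta$, counted with multiplicity, and put $A(f)=\int_\C(1-n_f)$. If $f$ is injective, then $A(f)$ is the omitted area $\sum_jA_j$.

\begin{theorem}\label{finite}
If $\Om$ is finitely connected, then the functional
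\begin{equation}\label{funct}
\mathcal C(f)=\sum_{j=1}^nR_j(f)^2-A(f)
\end{equation}
is strictly convex on $\mathcal H(\Om)$ and attains its minimum, which is $0$. The minimizer is injective, and it is the only map in $\F(\Om)$ onto a $P$-domain.
\end{theorem}

The existence and uniqueness of this map are known (see \cite{S96}). The point is that they now follow from the extremal problem, by convex duality and the isoperimetric inequality. The only uniformization result used is the Riemann mapping theorem. None of our proofs depends on \cite{OA}.

\section{Proof of Theorem~\ref{main}}\label{s:main}

We first record the basic properties of our spaces. A compact set $E\sub\C$ has connected complement if and only if any two rational points outside $E$ can be joined by a polygonal path that misses $E$. This is a $G_\delta$ condition on $E$, and so $\mathcal D$ is Polish.

Suppose that $(\Om_n,f_n)\in\mathcal P$, that $\Om_n\to\Om$ in $\mathcal D$, and that the coefficients of $f_n$ converge. Each compact subset of $\Om$ eventually lies in $\Om_n$. If all the complements lie in $\{|z|<R\}$, then $|f_n|\le2R$ on $\Om_n\cap\{|z|\le R\}$. So by the theorems of Montel and Hurwitz, $f_n$ converges locally uniformly on $\Om$ to a map in $\F(\Om)$. Thus $\mathcal P$ is closed in $\mathcal D\times\C^\N$, and convergence in $\mathcal P$ implies locally uniform convergence.

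The idea of the proof is to make conformal maps decide the winners of games. A \emph{tree} is a nonempty set $T$ of finite sequences in $\N$ that is closed under taking initial segments. With the product topology, the trees form a compact metrizable space $\mathcal T$. If $(n)\in T$, then we put $T^n=\{\sigma:n\sigma\in T\}$, where juxtaposition means concatenation. A tree is \emph{well-founded} if it has no infinite branch. For such trees one can argue by induction from the subtrees $T^n$ to $T$. In this way we define $\nu(T)\in\{0,1\}$ by
\begin{equation}\label{nu}
\nu(T)=1\quad\Longleftrightarrow\quad\nu(T^n)=0\text{ for some }(n)\in T.
\end{equation}
Suppose that two players alternately append an entry to a sequence, starting from the empty one, and that the first to leave $T$ loses. Then $\nu(T)=1$ if and only if the first player has a winning strategy. Let $\mathcal T_i$ be the set of well-founded trees with $\nu(T)=i$. The next lemma is standard.

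\begin{lemma}\label{insep}
{\rm(a)} No Borel subset of $\mathcal T$ contains $\mathcal T_1$ and misses $\mathcal T_0$.

{\rm(b)} There is a computable sequence of trees $T_k$ such that no hyperarithmetic subset of $\N$ contains $\{k:T_k\in\mathcal T_1\}$ and misses $\{k:T_k\in\mathcal T_0\}$.
\end{lemma}

\begin{proof}
There are disjoint coanalytic subsets $X_0,X_1$ of the Cantor set that cannot be separated by a Borel set. For $i=0,1$ there is a continuous map $x\mapsto T_{x,i}\in\mathcal T$ such that $T_{x,i}$ is well-founded if and only if $x\in X_i$. For these two facts see \cite[Sections 35.A and 27.A]{Ke}.

Let $T_x$ consist of the sequences whose entries in odd positions form a member of $T_{x,0}$, and whose entries in even positions form a member of $T_{x,1}$. Then $x\mapsto T_x$ is continuous. If $x\in X_1$, then $T_x$ is well-founded, and the first player wins by following an infinite branch of $T_{x,0}$. So $T_x\in\mathcal T_1$. Similarly, $T_x\in\mathcal T_0$ for $x\in X_0$. This proves (a).

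For (b) we use the effective versions of the two facts \cite[Chapter 4]{Mo}. There are disjoint $\Pi^1_1$ sets $X_0,X_1\sub\N$ that cannot be separated by a $\Delta^1_1$ set, and for them the trees $T_{k,i}$ can be taken to be computable uniformly in $k$.
\end{proof}

Let $Q=[0,1]^2\sub\C$ and $\psi_k(z)=4^{-k}(z+2)$ for $k\in\N$. For a continuous function $f$ on $\partial Q$ we put
$$\alpha(f)=\int_0^1|f(s+i)-f(s)|\,ds,\qquad \beta(f)=\int_0^1|f(1+is)-f(is)|\,ds.$$
Theorem~\ref{main} will follow from the next statement.

\begin{proposition}\label{prop}
There is a continuous map that assigns to each sequence $\mathbf T=(T_k)\in\mathcal T^\N$ a domain $\Om(\mathbf T)\in\mathcal D$ with the following properties.

{\rm(i)} The domain contains all the curves $\psi_k(\partial Q)$, and its complementary components are rectangles and points. It is countably connected if all $T_k$ are well-founded, and it is computable if $\mathbf T$ is computable.

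{\rm(ii)} Let $f\in\F(\Om(\mathbf T))$ be a map onto an $\ell^2$-domain. Then for all sufficiently large $k$ for which $T_k$ is well-founded we have
$$\nu(T_k)=1\quad\Longleftrightarrow\quad\alpha(f\circ\psi_k)<\beta(f\circ\psi_k).$$
\end{proposition}

Indeed, suppose that a map $\Psi$ as in the theorem exists, and write $\Om_T=\Om(T,T,\dots)$. Let $G$ be the set of all $T\in\mathcal T$ such that $f=\Psi(\Om_T)$ belongs to $\F(\Om_T)$ and satisfies $\alpha(f\circ\psi_k)<\beta(f\circ\psi_k)$ for all large $k$. The set $\mathcal P$ is closed, and both sides of this inequality are continuous on the part of $\mathcal P$ where $\psi_k(\partial Q)\sub\Om$. So $G$ is a Borel set. By the proposition it contains $\mathcal T_1$ and misses $\mathcal T_0$. This contradicts Lemma~\ref{insep}(a).

We prove the proposition in four steps.

\medskip\noindent\emph{Step 1: An upper bound for $\alpha$ or $\beta$.}
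Let $E$ be a compact subset of the interior of $Q$ with connected complement and countably many components. A \emph{test function} for $E$ is a locally Lipschitz function $w\colon Q\setminus E\to[0,1]$. For a component $b$ of $E$, let $I_b$ be the smallest closed interval that contains all cluster values of $w(z)$ as $\operatorname{dist}(z,b)\to0$. The \emph{energy} of $w$ is
$$\mathcal E(w)=\int_{Q\setminus E}|\nabla w|^2+\sum_b|I_b|^2.$$

\begin{lemma}\label{upper}
Let $E$ be as above, and let $\Om\in\mathcal D$ satisfy $Q\setminus\Om=E$. Let $f$ be a conformal map on $\Om$ that fixes $\infty$. Denote by $K_b$ the complementary component of $f(\Om)$ corresponding to a component $b$ of $E$, and suppose that
$$\Area(f(Q\setminus E))+\sum_b(\diam K_b)^2\le M<\infty.$$
If $w$ is a test function with $w=\Re z$ on $\partial Q$, then $\alpha(f)^2\le M\mathcal E(w)$. If instead $w=\Im z$ on $\partial Q$, then $\beta(f)^2\le M\mathcal E(w)$.
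\end{lemma}

\begin{proof}
By symmetry it is enough to treat the first case. The closed Jordan region $J$ bounded by $f(\partial Q)$ is the disjoint union of $f(Q\setminus E)$ and the sets $K_b$. Put $I(\zeta)=\{w(f^{-1}(\zeta))\}$ for $\zeta\in f(Q\setminus E)$, and $I(\zeta)=I_b$ for $\zeta\in K_b$.

Fix $s\in(0,1)$. We claim that $J_-=\{\zeta\in J:\max I(\zeta)<s\}$ is open in $J$. This is clear at points of $f(Q\setminus E)$. If $\max I_b<s'<s$, then $w<s'$ near $b$. Since $b$ is a component of the compact set $E$ and does not separate the plane, there is a Jordan curve $\ga\sub Q\setminus E$ around $b$ such that $w<s'$ inside $\ga$. The inside of $f(\ga)$ is then a neighborhood of $K_b$ on which $\max I\le s'$. This proves the claim. In the same way, $J_+=\{\zeta\in J:\min I(\zeta)>s\}$ is open in $J$.

The disjoint sets $J_-$ and $J_+$ contain the images of the left and the right side of $Q$, respectively. So the compact set
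$$J\setminus(J_-\cup J_+)=f(w^{-1}(s))\cup\bigcup_{b:\,s\in I_b}K_b$$
separates two opposite sides of the topological square $J$. Hence it contains a continuum that joins the other two sides. It meets these only in $f(s)$ and $f(s+i)$. We project this continuum to the line through these two points. Since there are only countably many $b$, we obtain
$$|f(s+i)-f(s)|\le\int_{w^{-1}(s)}|f'|\,d\mathcal H^1+\sum_{b:\,s\in I_b}\diam K_b.$$
Integration over $s$ and the coarea formula give
$$\alpha(f)\le\int_{Q\setminus E}|f'|\,|\nabla w|+\sum_b|I_b|\diam K_b.$$
The assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

\noindent\emph{Step 2: A lower bound for $\alpha+\beta$.}
Let $U=(-1,2)^2\setminus Q$ and $z_0=(1-i)/2\in U$.

\begin{lemma}\label{lower}
There is an absolute constant $c_0>0$ such that
$$\alpha(f)+\beta(f)\ge c_0|f'(z_0)|$$
whenever $f$ is a conformal map on a domain $\Om\supseteq U\cup\partial Q$ and fixes $\infty$.
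\end{lemma}

\begin{proof}
Otherwise there are such maps $f_n$ with $f_n(z_0)=0$, $f_n'(z_0)=1$, and $\alpha(f_n)+\beta(f_n)\to0$. By Koebe's distortion theorem we may assume that they converge locally uniformly on $U$ to an injective holomorphic function $f$. Let $\ga$ be the boundary of $[-1/2,3/2]^2$. Since $f_n$ fixes $\infty$, it maps the points of $U$ inside $\ga$ to points inside $f_n(\ga)$. So the maps $f_n$ are uniformly bounded on this part of $U$.

On $(0,1)\times(-1/2,1/2)$ define $F_n(z)=f_n(z+i)$ for $\Im z>0$, and $F_n(z)=f_n(z)$ for $\Im z<0$. These functions converge in $L^1$, and $\bar\partial F_n$ is a measure of total variation $\alpha(f_n)/2$. By Weyl's lemma the limit is holomorphic. The same argument applies to the vertical sides of $Q$. So $f$ extends holomorphically to the Riemann surface $\Sigma$ obtained from $U$ by adding the four open sides of $Q$ and identifying opposite sides by translation.

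The extension is injective. Indeed, otherwise an open set of values would be taken twice, although $f$ is injective on $U$ and the images of the two seams have area zero. On the other hand, join the midpoints of the horizontal sides of $Q$ by an arc in $U$, and do the same for the vertical sides. This can be done so that the two arcs meet exactly once, and transversally. In $\Sigma$ they become closed curves, and so $\Sigma$ does not embed in the plane. This is a contradiction.
\end{proof}

\noindent\emph{Step 3: The set associated with a tree.}
This is the main step.

\begin{lemma}\label{switch}
For $T\in\mathcal T$ and rational $\eps\in(0,1]$ there is a nonempty compact set $E(T,\eps)$ in the interior of $Q$ with the following properties.

{\rm(a)} Its components are rectangles and points. It depends continuously on $T$, and it can be computed from $T$ and $\eps$ to any precision in the Hausdorff metric.

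{\rm(b)} If $T$ is well-founded, then $E(T,\eps)$ has countably many components, and it has a test function $w$ with $\mathcal E(w)<\eps$ such that on $\partial Q$
$$w=\Re z\ \text{ if }\nu(T)=1,\qquad w=\Im z\ \text{ if }\nu(T)=0.$$
\end{lemma}

A compact set that separates the plane has a component that does so. Hence (a) implies that $E(T,\eps)$ has connected complement.

\begin{proof}
We will nearly fill $Q$ with thin horizontal bars. A function can then rise from the bottom to the top with little energy, by jumping a small amount across each bar. To rise from left to right with little energy, it has to be almost constant on most bars. We surround the bars by a sequence of rings, and fill the $n$-th ring with small copies of sets made from $T^n$. If $\nu(T^n)=0$, then this ring allows the function to drop to a constant at almost no cost. If $\nu(T^n)=1$, then the ring does no harm.

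\emph{The bars.} Let $N$ be the least integer greater than $66/\eps$, and let $\delta=N^{-2}$. For $j=1,\dots,N$ put
$$C_j=[0,1]\times\Big[\frac{j-1}N,\frac jN\Big],\qquad B_j=[\delta,1-\delta]\times\Big[\frac{j-1}N+\delta,\frac jN-\delta\Big].$$
Let $B=B(\eps)$ be the union of the bars $B_j$. Then $\Area(Q\setminus B)\le4/N$. Let $d(z)$ be the distance from $z$ to $B$ in the maximum norm. We have $d\le\delta$ on $Q$ and $d=\delta$ on each $\partial C_j$.

For $z\in C_j$ let $p(z)$ be the point of $B_j$ nearest to $z$ in the Euclidean metric. Let $\theta$ be $0$ on $[0,\delta/2]$ and affine on $[\delta/2,\delta]$, with $\theta(\delta)=1$. We define $u,v\colon Q\to[0,1]$ by
$$u(z)+iv(z)=\big(1-\theta(d(z))\big)p(z)+\theta(d(z))\,z.$$
This map is the identity on each $\partial C_j$, and so on $\partial Q$. Its Lipschitz constant is at most $1+2\sqrt2<4$. Hence
\begin{equation}\label{uv}
\int_{Q\setminus B}|\nabla u|^2\le\frac{64}N,\qquad\int_{Q\setminus B}|\nabla v|^2\le\frac{64}N.
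\end{equation}

On the set $\{0<d<\delta/2\}$ we have $u+iv=p$. We cut this set into finitely many open polygons along the horizontal, vertical, and diagonal lines through the corners of the bars. Then the following holds.
\begin{itemize}
\item[$(*)$] On each polygon, $d$ is an affine function of one of the coordinates $x,y$, and both $u$ and $v$ are affine, possibly constant, functions of the other coordinate.
\end{itemize}
Indeed, above or below a bar $d$ depends only on $y$, while $u=x$ and $v$ is constant. To the left or right of a bar $d$ depends only on $x$, while $u$ is constant and $v=y$. In the corner regions both $u$ and $v$ are constant.

\emph{The rings.} For $n\in\N$ let $t_n=2^{-n}\delta$. Let $\varphi_n$ be $0$ on $[0,t_{n+1}]$, equal to $1$ on $[t_n,\infty)$, and affine in between. Put
$$u_n=\min\{u,\varphi_n\circ d\},\qquad W_n=\{t_{n+1}<d<t_n\}\cap\{\varphi_n\circ d<u\}.$$
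Then $u_n=u$ where $d\ge t_n$, and $u_n=0$ where $d\le t_{n+1}$. Almost everywhere, $|\nabla u_n|=1/t_{n+1}$ on $W_n$ and $|\nabla u_n|\le|\nabla u|$ off $W_n$.

We choose a finite family $\mathcal Q_n=\mathcal Q_n(\eps)$ of disjoint closed squares in the open set $W_n$, with rational vertices and sides parallel to the axes. We require that each square lies in one of the polygons in $(*)$, and that the part of $W_n$ not covered has area less than $t_{n+1}^2/N$. Since $W_n$ is a rational polygonal set, this can be done by a fixed algorithm. By \eqref{uv},
\begin{equation}\label{un}
\int_{Q\setminus(B\cup\bigcup\mathcal Q_n)}|\nabla u_n|^2\le\frac{65}N.
\end{equation}
By $(*)$ we can choose for each $S\in\mathcal Q_n$ a similarity $\tau_S$ of $Q$ onto $S$ such that
\begin{equation}\label{orient}
\begin{gathered}
u_n\circ\tau_S\text{ is an affine function of }\Im z,\\
u\circ\tau_S\text{ and }v\circ\tau_S\text{ are affine functions of }\Re z.
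\end{gathered}
\end{equation}
We also put $\eps_S=2^{-n}/(N\cdot\#\mathcal Q_n)$. The sum of all the numbers $\eps_S$, over all $n$, is at most $1/N$. The squares in $\bigcup_n\mathcal Q_n$ are disjoint from each other and from $B$, have sides of length at most $1/2$, and accumulate only at $B$.

\emph{The set $E(T,\eps)$.} For each finite sequence $\sigma$ we define a finite set of \emph{cells} of type $\sigma$. The only cell of the empty type is the pair $(\mathrm{id},\eps)$. The cells of type $\sigma n$ are the pairs $(\tau\circ\tau_S,\eta_S)$, where $(\tau,\eta)$ is a cell of type $\sigma$, and $S\in\mathcal Q_n(\eta)$, $\tau_S$, and $\eta_S$ come from the above construction with $\eta$ in place of $\eps$. The bars of a cell $(\tau,\eta)$ are the components of $\tau(B(\eta))$.

Let $E(T,\eps)$ be the closure of the union of the bars of all cells whose type lies in $T$. Then
\begin{equation}\label{rec}
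E(T,\eps)=B\cup\bigcup_{(n)\in T}\ \bigcup_{S\in\mathcal Q_n}\tau_S\big(E(T^n,\eps_S)\big),
\end{equation}
because the right side is closed and these bars are dense in it. The set lies in $\{d\le\delta/2\}$, and so in the interior of $Q$.

Applying \eqref{rec} $m$ times, we see that $E(T,\eps)$ lies in a compact set that is a countable disjoint union of bars contained in $E(T,\eps)$ and of closed squares of side at most $2^{-m}$. By Sierpi\'nski's theorem, a continuum has no nontrivial partition into countably many closed sets. Since $m$ is arbitrary, each component of $E(T,\eps)$ is a bar or a point.

Each point of a square in $\mathcal Q_n$ is within distance $2^{-n}$ of $B$. It follows that the bars whose type lies in $T$, has length at most $m$, and has entries at most $m$, form a $2^{-m}$-dense subset of $E(T,\eps)$. This is a finite union of rational rectangles that is determined by finitely much information about $T$. We have proved (a).

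\emph{The test functions.} We prove (b) by induction on $T$, for all $\eps$ at once. Countability is clear from \eqref{rec}.

For $(m)\in T$ and $S\in\mathcal Q_m$ let $w_S$ be the test function for $E(T^m,\eps_S)$ given by the induction hypothesis, and let $\ell_S\in\{\Re z,\Im z\}$ be the function that it equals on $\partial Q$. Suppose that $g\colon Q\to[0,1]$ satisfies $g\circ\tau_S=a+a'\ell_S$ on $Q$ with real constants $a,a'$. Then $|a'|\le1$. To \emph{modify $g$ on $S$} will mean to replace it there by $a+a'w_S\circ\tau_S^{-1}$. This does not change $g$ on $\partial S$, and the new values lie in $g(S)$. Since the energy is invariant under similarities, $S$ and the components inside $S$ afterwards contribute at most $\eps_S$ to the energy.

Suppose first that $\nu(T)=0$. By \eqref{nu} we have $\ell_S=\Re z$ for all the squares $S$ that occur in \eqref{rec}. By \eqref{orient} we can modify $v$ on all of them. This gives a test function $w$ with $w=\Im z$ on $\partial Q$. Near $B_j$ its values lie in $\Im(B_j)$, and so $|I_{B_j}|\le1/N$. By \eqref{uv},
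$$\mathcal E(w)\le\frac{64}N+N\cdot\frac1{N^2}+\sum_S\eps_S\le\frac{66}N<\eps.$$

Now suppose that $\nu(T)=1$, and let $n$ be the least number with $(n)\in T$ and $\nu(T^n)=0$. We start from $u_n$. Let $(m)\in T$ and $S\in\mathcal Q_m$.
\begin{itemize}
\item If $m<n$, then $\ell_S=\Re z$ and $u_n=u$ on $S$. By \eqref{orient} we can modify $u_n$ on $S$.
\item If $m=n$, then $\ell_S=\Im z$. Again by \eqref{orient} we can modify $u_n$ on $S$.
\item If $m>n$, then $u_n=0$ on $S$, and we leave it unchanged.
\end{itemize}
This gives a test function $w$ with $w=\Re z$ on $\partial Q$. It vanishes where $d\le t_{n+1}$. So neither the bars $B_j$ nor the squares with $m>n$ contribute to its energy. By \eqref{un},
$$\mathcal E(w)\le\frac{65}N+\sum_S\eps_S\le\frac{66}N<\eps.$$
This proves (b).
\end{proof}

\noindent\emph{Step 4: The domain $\Om(\mathbf T)$.}
We define $\Om=\Om(\mathbf T)$ as the complement of
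$$\{0\}\cup\bigcup_{k\in\N}\psi_k\big(E(T_k,10^{-3k})\big).$$
The squares $\psi_k((-1,2)^2)$ are disjoint, do not contain $0$, and converge to $0$. So part (i) of Proposition~\ref{prop} follows from Lemma~\ref{switch}, and $\psi_k(U\cup\partial Q)\sub\Om$ for all $k$.

Let $f$ be as in (ii), and write $\alpha_k=\alpha(f\circ\psi_k)$ and $\beta_k=\beta(f\circ\psi_k)$. The lower half-plane lies in $\Om$. By Koebe's distortion theorem, $|f'(z)|/|\Im z|$ is bounded below by a positive constant on bounded parts of this half-plane. Since $\Im\psi_k(z_0)=-4^{-k}/2$ and $\psi_k'=4^{-k}$, Lemma~\ref{lower} gives
$$\alpha_k+\beta_k\ge c\,16^{-k}$$
with $c>0$ independent of $k$.

Since $f(\Om)$ is an $\ell^2$-domain, Lemma~\ref{upper} applies to all the maps $f\circ\psi_k$ with $T_k$ well-founded, with one and the same constant $M$. Together with Lemma~\ref{switch}(b) it shows that
$$\alpha_k^2\le M10^{-3k}\ \text{ if }\nu(T_k)=1,\qquad\beta_k^2\le M10^{-3k}\ \text{ if }\nu(T_k)=0.$$
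As $10^3>16^2$, for large $k$ we have $\alpha_k<\beta_k$ in the first case and $\beta_k<\alpha_k$ in the second. This proves Proposition~\ref{prop}, and with it Theorem~\ref{main}. \qed

\section{Proofs of the corollaries and of Theorem~\ref{comp}}\label{s:cor}

We use the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Ke}. It says that if $X$ and $Y$ are Polish spaces and $G\sub X\times Y$ is a Borel set whose sections $G_x\sub Y$ are $\sigma$-compact, then the projection of $G$ to $X$ is a Borel set, and $G$ contains the graph of a Borel map defined on this projection.

\begin{proof}[Proof of Corollary~\ref{noext}]
Let $m(\Om)$ be the minimum of $\Phi(\Om,\cdot)$. For $t\in\R$ the set $\{m\le t\}$ is the projection of the Borel set $\{\Phi\le t\}$, which has compact sections. So $m$ is a Borel function. Then $\{(\Om,f):\Phi(\Om,f)=m(\Om)\}$ is a Borel set with nonempty compact sections. Hence there is a Borel map that assigns a minimizer to each $\Om$, and Theorem~\ref{main} applies.
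\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonormal}]
The sets $\{D\in\mathcal D:C\sub D\}$, with $C\sub\C$ compact, generate the Borel sets of $\mathcal D$. By Hurwitz's theorem the condition $C\sub f(\Om)$ is open in $\mathcal P$. So $(\Om,f)\mapsto f(\Om)$ is a Borel map, and $G=\{(\Om,f)\in\mathcal P:f(\Om)\in\mathcal N\}$ is a Borel set.

If $g\in G_\Om$, then $f\mapsto f\circ g^{-1}$ is a bijection of $G_\Om$ onto $G_{g(\Om)}$. So if the corollary fails, then all sections of $G$ are countable. We then get a Borel selection on the projection of $G$, which contains all countably connected domains. Extended by a constant, it contradicts Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
Let $\mathbf T$ be the sequence in Lemma~\ref{insep}(b), and let $\Om=\Om(\mathbf T)$. Suppose that $f\in\F(\Om)$ maps onto an $\ell^2$-domain and has a hyperarithmetic coefficient sequence $a$.

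We describe functions on $\Om\setminus\{\infty\}$ by their values at the rational points. Since $\Om$ is computable, the condition that a list of values comes from a holomorphic function $F$ with the expansion \eqref{norm} is arithmetical in this list and in $a$. Exactly one list satisfies it. The condition $\alpha(F\circ\psi_k)<\beta(F\circ\psi_k)$ is arithmetical in the list and in $k$. So the set
$$\{k:\alpha(f\circ\psi_k)<\beta(f\circ\psi_k)\}$$
can be defined with one existential quantifier over lists, and also with one universal quantifier. It is therefore $\Delta^1_1$ relative to $a$, and hence hyperarithmetic. By Proposition~\ref{prop}(ii), a finite change of this set gives a set that contradicts Lemma~\ref{insep}(b).
\end{proof}

\section{Proof of Theorem~\ref{finite}}

Let $f\in\mathcal H(\Om)$, and let $\Delta_j$ be a translate of $R_j(f)P$ that contains the cluster values of $f$ at $b_j$. If $\zeta\notin\bigcup\Delta_j$, then curves close to $b_j$ are mapped into a convex set that misses $\zeta$. So $n_f(\zeta)=1$ by the argument principle. Hence
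$$A(f)\le\Area\Big(\bigcup_j\Delta_j\Big)\le\sum_jR_j(f)^2,$$
that is, $\mathcal C(f)\ge0$.

If equality holds, then $n_f\le1$ almost everywhere. Since the set $\{n_f\ge2\}$ is open, $f$ is injective. The complementary components $K_j$ of $f(\Om)$ then lie in the sets $\Delta_j$ and have the same total area, and so $K_j=\Delta_j$. Conversely, every map in $\F(\Om)$ onto a $P$-domain satisfies $\mathcal C(f)=0$. It remains to show that $\mathcal C$ is strictly convex and that $\mathcal C(f)\le0$ for some $f$.

Point components $b_j$ are removable for all $f\in\mathcal H(\Om)$ and can be discarded. If no component remains, then $\mathcal H(\Om)$ contains only the identity and there is nothing to prove. Moreover, the problem is invariant under precomposition with normalized conformal maps. So, after applying the Riemann mapping theorem once for each component, we may assume that $\Gamma=\partial\Om$ consists of analytic Jordan curves $\Gamma_1,\dots,\Gamma_n$. We orient them counterclockwise. We may also assume that $0$ is an interior point of $P$.

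Let $H$ be the Hilbert space of holomorphic functions $h$ on $\Om$ with $h(\infty)=0$ and $\|h\|^2=\int_\Om|h'|^2<\infty$. It embeds continuously in the Hardy space $H^2(\Om)$. For smooth $\ga\colon\Gamma\to\C$ and $\eta\in L^2(\Gamma)$ put
$$\langle\ga,\eta\rangle_j=\frac12\Im\int_{\Gamma_j}\bar\eta\,d\ga,\qquad\langle\ga,\eta\rangle=\sum_j\langle\ga,\eta\rangle_j.$$
On smooth functions these real bilinear forms are symmetric, and $\langle\ga,\ga\rangle_j$ is the integral over $\C$ of the winding number of $\ga|_{\Gamma_j}$. If $h\in H$ is smooth up to $\Gamma$, then Green's formula gives
\begin{equation}\label{green}
\langle h,h\rangle=-\|h\|^2,\qquad\langle\bar h,\bar h\rangle=\|h\|^2.
\end{equation}
Let $f=z+h\in\mathcal H(\Om)$. We apply \eqref{green} and the argument principle on curves in $\Om$ parallel to $\Gamma$, and let these tend to $\Gamma$. This gives
\begin{equation}\label{area}
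A(z+h)=\langle z,z\rangle+2\langle z,h\rangle-\|h\|^2.
\end{equation}
So $A$ is strictly concave. Each $R_j$ is nonnegative, and it is convex because $P$ is convex. Hence $\mathcal C$ is strictly convex. We use \eqref{area} to define $A(z+h)$ for all $h\in H$.

Let $s_P(\xi)=\max_{p\in P}\Re(\bar p\xi)$, and define the $P$-length
$$L_j(\ga)=\int_{\Gamma_j}s_P(-i\,d\ga).$$
It is a nonnegative convex function of $\ga$, and it satisfies the isoperimetric inequality
\begin{equation}\label{iso}
4\langle\ga,\ga\rangle_j\le L_j(\ga)^2.
\end{equation}
To see this, recall Wulff's inequality \cite[Chapter 20]{Ma}: if $G$ is a bounded set of finite perimeter with outer normal $\mathbf n$, then $\int_{\partial^*G}s_P(\mathbf n)\,d\mathcal H^1\ge2\Area(G)^{1/2}$. The winding number $\omega$ of $\ga|_{\Gamma_j}$ is a function of bounded variation, and $-\nabla\omega$ is the push-forward of the measure $-i\,d\ga$. So the coarea formula gives
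$$L_j(\ga)\ge2\sum_{m\ge1}\Area(\{\omega\ge m\})^{1/2}\ge2\Big(\int_\C\omega^+\Big)^{1/2},$$
and \eqref{iso} follows.

For $h\in H$ and smooth $\ga$ we now consider
$$\Lambda(h,\ga)=2\langle\ga,z+h\rangle-\frac14\sum_jL_j(\ga)^2-A(z+h).$$
This is continuous and convex in $h$, and concave in $\ga$.

We claim that for each $\ga$ there is $h$ with $\Lambda(h,\ga)\le0$. Solve the Dirichlet problem in $\Om$ with the boundary values $\ga-z$. Then subtract a linear combination of the harmonic measures of the curves $\Gamma_j$ so that all conjugate periods vanish. This gives $h,k\in H$, smooth up to $\Gamma$, and constants $c_j$, such that $f=z+h$ satisfies $\ga-f=\bar k+c_j$ on $\Gamma_j$. By \eqref{iso} and \eqref{green},
$$\Lambda(h,\ga)\le2\langle\ga,f\rangle-\langle\ga,\ga\rangle-\langle f,f\rangle=-\langle\ga-f,\ga-f\rangle=-\|k\|^2\le0.$$

The usual minimax argument shows that one $h$ works for all $\ga$. Indeed, the sets $\{\Lambda(\cdot,\ga)\le t\}$ with $t>0$ are weakly closed, and for $\ga=0$ they are weakly compact by \eqref{area}. If they had no common point, then there would be $t>0$ and $\ga_1,\dots,\ga_m$ with $\max_l\Lambda(h,\ga_l)>t$ for all $h$. The convex set
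$$\{y\in\R^m:\text{there is }h\in H\text{ with }y_l\ge\Lambda(h,\ga_l)\text{ for all }l\}$$
would then be disjoint from $(-\infty,t]^m$. A separating hyperplane gives weights $\lambda_l\ge0$ with sum $1$ such that $\sum_l\lambda_l\Lambda(\cdot,\ga_l)\ge t$. By concavity $\Lambda(\cdot,\sum_l\lambda_l\ga_l)\ge t$, which contradicts the claim.

So we can fix $f=z+h$ with $\Lambda(h,\ga)\le0$ for all $\ga$. Let $r_j\geq 0$ be the supremum of $2\langle\ga,f\rangle_j/L_j(\ga)$ over all $\ga$ that are not constant on $\Gamma_j$. We can choose and rescale $\ga$ on each $\Gamma_j$ separately. Since $\sup_{l\ge0}(rl-l^2/4)=r^2$ for $r\ge0$, we obtain
\begin{equation}\label{dual}
\sum_jr_j^2\le A(f).
\end{equation}

Finally we show that $R_j(f)\le r_j$. The functions in $L^2(\Gamma_j)$ whose values lie almost everywhere in some translate of $r_jP$ form a closed convex set. Suppose that $f|_{\Gamma_j}$ is not in this set. By the Hahn--Banach theorem there is $\xi\in L^2(\Gamma_j)$ with
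$$\int_{\Gamma_j}\xi\,|dz|=0,\qquad\int_{\Gamma_j}\Re(\bar f\xi)\,|dz|>r_j\int_{\Gamma_j}s_P(\xi)\,|dz|.$$
By approximation we may take $\xi$ smooth. Then $\xi\,|dz|=-i\,d\ga$ for a smooth $\ga$, and $2\langle\ga,f\rangle_j>r_jL_j(\ga)$. This contradicts the definition of $r_j$.

So the boundary values of $f$ on $\Gamma_j$ lie in a translate of $r_jP$. The function $h$ is the integral of its boundary values against harmonic measure. Hence $h$ is bounded, and the cluster values of $f$ at $\Gamma_j$ lie in the same convex set. Thus $f\in\mathcal H(\Om)$ and $R_j(f)\le r_j$. Now \eqref{dual} gives $\mathcal C(f)\le0$, and the proof is complete. \qed

\section{Remarks}

1.\ For circle domains and square domains the complexity is already visible in the sign of $\Re(a_1)$. Let $T$ be well-founded, and let $f$ be a normalized map of $\oC\setminus E(T,1/8)$ onto such a domain. Let $A$ be the area enclosed by $f(\partial Q)$, and put
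$$X=\int_0^1\Re\big(f(1+is)-f(is)\big)\,ds,\qquad Y=\int_0^1\Im\big(f(s+i)-f(s)\big)\,ds.$$
Cauchy's formula gives $X-Y=2\pi\Re(a_1)$. The first identity in \eqref{green}, applied to $f-z$ outside $Q$, gives $X+Y\ge1+A$. Lemma~\ref{upper} holds with $M=2A$. So $|Y|\le\sqrt A/2\le(1+A)/4$ if $\nu(T)=1$, and the same bound holds for $|X|$ if $\nu(T)=0$. Hence $\Re(a_1)\ge1/(4\pi)$ in the first case, and $\Re(a_1)\le-1/(4\pi)$ in the second.

Now apply the construction in Lemma~\ref{insep} to a Borel set and its complement. We find that \emph{every} Borel subset of the Cantor set has the form $\{x:\Re(a_1(f_x))>0\}$, where $f_x$ is the He--Schramm map of a countably connected domain that depends continuously on $x$. So no fixed countable ordinal bounds the number of successive limits needed to reach these maps. In this sense the transfinite induction in \cite{HS} cannot be avoided.

2.\ In Theorem~\ref{main} one cannot replace ``Borel'' by ``universally measurable''. A domain fails to be a circle domain exactly if its complement $E$ contains a continuum that lies in no closed disk, possibly degenerate, contained in $E$. These sets $E$ form a $\sigma$-compact family, and so the circle domains form a Borel set. The theorem of \cite{OA} and the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} then give a universally measurable choice of maps onto circle domains.

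3.\ The closest earlier result in the direction of Theorem~\ref{main} seems to be due to Rajala \cite{Ra}. He found an exhaustion of a countably connected domain whose Koebe maps have a limit that is not a map onto a circle domain, and he showed that a suitable refinement always repairs this. Bishop \cite{Bi} used descriptive set theory to explain the difficulty of a related problem, by proving that the conformally removable compact sets do not form a Borel set. Theorem~\ref{comp} should be compared with \cite{ADM}, where the Koebe map of a nondegenerate finitely connected domain is computed from the domain, its boundary, and its connectivity.

4.\ The energy $\mathcal E$ is a form of Schramm's transboundary extremal length \cite{S95}. Lemma~\ref{upper} is the usual length-area estimate for it, as in \cite{Bo}, with level sets in place of vertical segments. Test functions with square summable oscillations are also central in \cite{OA}. The new ingredient here is the recursion in Lemma~\ref{switch}.

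5.\ Other variational approaches to Koebe's theorem in finite connectivity use Fredholm determinants \cite{Sc59}, connections \cite{SH}, or a Loewner potential \cite{Lu}. The problem of maximizing $A(f)$ alone is classical \cite{Sc43}. The functional \eqref{funct} was suggested by \eqref{bonk}. If $P$ is a square, then Theorem~\ref{finite} gives a variational existence proof that avoids the Brandt--Harrington theorem. Bonk \cite[Remark 2]{Bo} asked for such a proof based on \eqref{bonk}; ours uses \eqref{funct} instead.

\end{document}
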